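\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Data-Dependent Metric Compression\\ with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Indyk, Razenshteyn and Wagner on QuadSketch. For $n$ points in $\R^d$ with aspect ratio $\Phi$, this scheme spends $O(d\log(d\log\Phi/\epsilon\delta)+\log n)$ bits per point, and with probability $1-\delta$ it keeps all distances from any given point within a factor of $1\pm\epsilon$. We change neither the algorithm nor its bounds. The proof rests on one observation: two points that lose the same leading binary digits have error vectors with the same leading binary digits. The same observation yields a pruning rule that preserves all pairwise distances in a single decoded pointset, with $O(d\log(d/\epsilon)+\log n+\log\log\Phi)$ bits per point.
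\end{abstract}

\section{Introduction}

Many algorithms look at a pointset only through its distances. For such algorithms the coordinates can be replaced by a much shorter bitstring, called a \emph{sketch}, as long as the distances survive approximately. Some sketches treat each point in isolation, for example by rounding a random projection~\cite{JL84}. Others, such as Product Quantization~\cite{JDS11}, are fitted to the whole data set.

Indyk and Wagner obtained near-optimal~\cite{IW17} and later optimal~\cite{IW22} worst-case bounds for sketches of the second kind, through an intricate hierarchy of clusters and rounded displacements. Indyk, Razenshteyn and Wagner~\cite{IRW17} showed that a far simpler method is almost as compact. Their algorithm, QuadSketch, builds a randomly shifted quadtree and forgets the lower part of every long non-branching path. (Earlier, Hudson~\cite{Hud09} had used a quadtree to discard low-order bits of well-spaced pointsets.) QuadSketch has since been extended to out-of-sample queries~\cite{IW18} and applied to distance matrices~\cite{IS22}, where its two main lemmas are restated. The analysis in~\cite{IRW17} is the simplest one we know of.

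That analysis starts from the tree. It shows that a point is likely to be \emph{padded}, meaning far from its cell boundary at every level. For a pair of points it then finds the lowest common ancestor, descends to two auxiliary nodes, and bounds their levels by a case analysis. The true and decoded corners of these nodes are shown to differ by a common shift, and triangle inequalities carry the estimate from the corners to the points.

\paragraph{Our results.}
We prove the main theorem of~\cite{IRW17} by starting from the distance instead. The distance between two points determines, before any random choice, the number $s$ of binary digits that matter for them. The error vector of a point consists of exactly the digits that the sketch forgot. So the two errors cancel through digit $s$, unless a forgotten cell of depth at most $s$ contains just one of the points. This can only happen if a much coarser grid separates the points, which is unlikely.

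The common ancestor, the auxiliary nodes, the corners and the case analysis all disappear. Nor do we need to know the level at which cells become singletons. Two ingredients are inherited. The idea that errors shared by a cluster are harmless is from~\cite{IW17,IRW17}. The probability that a random grid cuts a small ball is estimated in the standard way, as in~\cite{IRW17}; see also~\cite{Bar96,Aro98}.

Since the argument identifies the digits a pair needs, it also suggests storing just those. This gives a stronger form of the all-pairs theorem of~\cite{IRW17}. We prove it separately at the end, and the main proof does not depend on it.

\section{Formal Statement of Results}

\paragraph{Preliminaries.}
The input is a set $X=\{x_1,\ldots,x_n\}$ of $n\geq2$ distinct points in $\R^d$, with the Euclidean norm. Its \emph{aspect ratio} $\Phi$ is its diameter divided by its smallest distance. Decompressing a sketch yields points $\tilde x_1,\ldots,\tilde x_n\in\R^d$. Logarithms are in base $2$, $[n]=\{1,\ldots,n\}$, and $\tilde O(f)$ stands for $f\cdot\mathrm{polylog}(f)$. Arithmetic operations on coordinates take unit time.

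\paragraph{Approximate nearest neighbors.}
QuadSketch, recalled in Section~\ref{s:scheme}, has a depth parameter $L$ and a pruning parameter $\Lambda$. The following is Theorem~1 of~\cite{IRW17}, with explicit constants.

\begin{theorem}\label{thm:ann}
Let $\epsilon,\delta\in(0,1)$, let $\Lambda$ be any integer with
\[ 2^\Lambda\geq\frac{4d^{1.5}\log(4\Phi)}{\epsilon\delta}, \]
and let $L=\lceil\log\Phi\rceil+\Lambda$. QuadSketch takes time $O(ndL)$, its sketch has $O(nd\Lambda+n\log n)$ bits, and each $i\in[n]$ satisfies
\[ \Pr\left[\forall_{j\in[n]}\ \norm{\tilde x_i-\tilde x_j}=(1\pm\epsilon)\norm{x_i-x_j}\right]\geq1-\delta. \]
\end{theorem}

For $\Phi\geq2$ this covers the value $\log(16d^{1.5}\log\Phi/(\epsilon\delta))$ used in~\cite{IRW17}, rounded up. The nearest neighbor clause of their theorem follows on replacing $\epsilon$ by $\epsilon/3$, which adds at most $2$ to $\Lambda$. Indeed, if $\tilde x_{i^*}$ is the decoded nearest neighbor of $\tilde x_i$, then in the event above every $j\neq i$ satisfies
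\[ \norm{x_i-x_{i^*}}\leq\tfrac{1+\epsilon/3}{1-\epsilon/3}\norm{x_i-x_j}\leq(1+\epsilon)\norm{x_i-x_j}. \]

\paragraph{Maximum distortion.}
A different pruning rule handles all pairs at once.

\begin{theorem}\label{thm:all}
Let $\epsilon\in(0,1)$ and $L=\lceil\log(8\sqrt d\,\Phi/\epsilon)\rceil$. A randomized algorithm with running time $\tilde O(ndL)$ outputs, with probability at least $1-1/n^2$, a sketch of
\[ O\big(nd\log(2d/\epsilon)+n\log n+n\log\log(4\Phi)\big) \]
bits whose decompression satisfies $\norm{\tilde x_i-\tilde x_j}=(1\pm\epsilon)\norm{x_i-x_j}$ for all $i,j\in[n]$.
\end{theorem}

Theorem~2 of~\cite{IRW17} answers distance queries but does not produce a pointset, and it pays $\log\log\Phi$ bits per coordinate rather than per point. The sketches of~\cite{IW17,IW22} remain smaller in high dimensions, since they avoid the factor $\log d$.

\section{The Compression Scheme}\label{s:scheme}

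This section describes the algorithm of~\cite{IRW17}, in coordinates chosen to suit the proof.

\paragraph{Step 1: Randomly shifted grid.}
Round $\max_i\norm{x_i-x_1}$ up to a power of two, $\Delta$, and draw $\sigma$ uniformly from $(-\Delta,\Delta]^d$. The cube $H=x_1+\sigma+[-2\Delta,2\Delta)^d$ contains $X$. From now on we translate and rescale so that $H=[0,1)^d$.\footnote{The translation does not affect distances. As in~\cite{IRW17}, the unit of length, given by the single integer $\log\Delta$, is treated as known to the decoder.} In these coordinates:
\begin{itemize}
\item Distances do not depend on $\sigma$. The diameter of $X$ exceeds $1/8$, so all distances exceed $1/(8\Phi)$.
\item Each coordinate of each $x_i$ is uniform on an interval of length $1/2$. It is therefore uniform modulo $2^{-t}$ for every integer $t\geq1$.
\end{itemize}
For $t\in\Z$, let $G_t$ be the grid with cells $2^{-t}(z+[0,1)^d)$, $z\in\Z^d$.

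\paragraph{Step 2: Quadtree construction.}
Expand $x\in[0,1)^d$ in binary as $\sum_{t\geq1}2^{-t}b_t$ with $b_t\in\{0,1\}^d$, no coordinate ending in all ones. We call $b_t$ the $t^{th}$ \emph{digit} of $x$. For $0\leq t\leq L$, the quadtree nodes of depth $t$ are the cells of $G_t$ that meet $X$, and the tree is ordered by inclusion. All points in a node of depth $t\geq1$ have the same $t^{th}$ digit, which is the \emph{label} of the node.

\paragraph{Step 3: Pruning.}
Cut the tree at its branching nodes into downward paths, which we call \emph{chains}. Thus in a chain $u_0,\ldots,u_k$, the top is the root or a branching node, the bottom is a leaf or a branching node, and the other nodes have one child each. If $k>\Lambda+1$, replace the part from $u_\Lambda$ to $u_k$ by one \emph{long edge}, which records only its length $k-\Lambda$. The labels of $u_{\Lambda+1},\ldots,u_k$ are then lost, and we call these nodes \emph{erased}.\footnote{In~\cite{IRW17} a chain starting at a non-branching root is exempt from pruning. This makes no difference: its bottom node contains all of $X$, so $k<\log(8\sqrt d)\leq\Lambda$.} Since $u_1,\ldots,u_k$ all contain the same points of $X$,
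\begin{equation}\label{eq:erased}
\text{an erased node contains the same points of $X$ as its ancestor $\Lambda$ levels up.}
\end{equation}

\paragraph{The sketch.}
The shape of the pruned tree is written as a depth-first traversal, using $O(1)$ bits per edge. To this we add the surviving labels, the lengths of the long edges, and the index of the leaf containing each $x_i$.

\paragraph{Decompression.}
To obtain the digits of $\tilde x_i$, read the labels from the root to the leaf of $x_i$, treating a long edge of length $m$ as $m$ zero digits. All digits after the $L^{th}$ are zero.

\section{Proofs}

A node \emph{separates} two points if it contains exactly one of them. The number of digits that matter at distance $r>0$ is $s(r)=\lceil\log(\sqrt d/(\epsilon r))\rceil$, so that
\begin{equation}\label{eq:s}
\sqrt d\,2^{-s(r)}\leq\epsilon r<2\sqrt d\,2^{-s(r)}.
\end{equation}
In both theorems $2^L\geq8\sqrt d\,\Phi/\epsilon$. Every distance $r$ in $X$ exceeds $1/(8\Phi)$, and so has $s(r)\leq L$.

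\begin{lemma}\label{lmm:digits}
Let $r=\norm{x_i-x_j}>0$. If no erased node of depth at most $s(r)$ separates $x_i$ and $x_j$, then $\norm{\tilde x_i-\tilde x_j}=(1\pm\epsilon)r$.
\end{lemma}

\begin{proof}
The error $x_i-\tilde x_i$ is $x_i$ with its stored digits set to zero. So for $t\leq L$, its $t^{th}$ digit is the label of the depth-$t$ node containing $x_i$ if that node is erased, and is zero otherwise. Down to depth $s(r)$, the points $x_i$ and $x_j$ lie in the same erased nodes. Hence their errors share the first $s(r)$ digits, and
\[ \norm{(x_i-x_j)-(\tilde x_i-\tilde x_j)}=\norm{(x_i-\tilde x_i)-(x_j-\tilde x_j)}\leq\sqrt d\,2^{-s(r)}\leq\epsilon r. \qedhere \]
\end{proof}

\begin{proof}[Proof of the distance guarantee in Theorem~\ref{thm:ann}]
Fix $i$, and group the points $x_j\neq x_i$ by the value $s=s(\norm{x_i-x_j})$. The groups do not depend on the shift, and there are at most $\lceil\log\Phi\rceil+1\leq\log(4\Phi)$ of them.

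Suppose the guarantee fails for some $x_j$ in group $s$. By Lemma~\ref{lmm:digits}, an erased node of depth at most $s$ separates $x_i$ and $x_j$. By~\eqref{eq:erased}, so does a node of depth at most $s-\Lambda$. That node is not the root, so $s-\Lambda\geq1$, and the two points lie in different cells of $G_{s-\Lambda}$. By~\eqref{eq:s}, some coordinate of $x_i$ is then within $2\sqrt d\,2^{-s}/\epsilon$ of a multiple of $2^{\Lambda-s}$.

This last event does not involve $j$. Each coordinate of $x_i$ is uniform modulo $2^{\Lambda-s}$, so its probability is at most
\[ d\cdot\frac{4\sqrt d\,2^{-s}/\epsilon}{2^{\Lambda-s}}=\frac{4d^{1.5}}{\epsilon2^\Lambda}\leq\frac{\delta}{\log(4\Phi)}. \]
Summing over the groups completes the proof.
\end{proof}

\subsection{Sketch Size and Running Time}

The rest of Theorem~\ref{thm:ann} is a direct count, as in~\cite{IRW17}.

\begin{lemma}
With the parameters of Theorem~\ref{thm:ann}, the sketch has $O(nd\Lambda+n\log n)$ bits and is built in time $O(ndL)$.
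\end{lemma}

\begin{proof}
There are at most $n$ leaves and $n-1$ branching nodes, hence fewer than $2n$ chains. A pruned chain has at most $\Lambda+1$ edges. Each costs $O(d)$ bits, except for at most one long edge. That edge costs $O(\log L)=O(\Lambda)$ bits, because $L\leq2^\Lambda+\Lambda$. The leaf indices add $O(n\log n)$ bits.

To build one level of the tree, compute the next digit of every point, and split the points of each node by the $d$ bits of that digit, one bit at a time. This takes time $O(nd)$. Pruning and encoding take a traversal of the $O(nL)$ nodes, with $O(d)$ work at each.
\end{proof}

This completes the proof of Theorem~\ref{thm:ann}.

\subsection{Maximum Distortion}

We turn to Theorem~\ref{thm:all}. Lemma~\ref{lmm:digits} holds for any choice of erased nodes, so we may simply keep the labels it asks for. A spanning tree lets us find and count them. Pruning different chains by different amounts goes back to~\cite{IW17}. Approximating a minimum spanning tree by hashing~\cite{HIM12} and charging grid cells to its edges~\cite{Ind04} are also known techniques.

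For two input points $x,y$ at distance $r$ and any $t\geq0$, a union bound over the coordinates gives
\begin{equation}\label{eq:cut}
\Pr[\text{$x$ and $y$ lie in different cells of $G_t$}]\leq2^t\norm{x-y}_1\leq2^t\sqrt d\,r.
\end{equation}

\paragraph{Sketching algorithm.}
Run Steps 1 and 2 independently $R=\lceil4\log n\rceil$ times. In every node of every tree, join one of its input points to all the others. The resulting graph $\Gamma$ on $X$ is connected. Let $F$ be its minimum spanning tree under Euclidean lengths.

Now build a fresh quadtree. For each edge of $F$, of length $r$ say, \emph{mark} the nodes of depth at most $s(r/(4d))$ that separate its endpoints. In a chain, $u_1,\ldots,u_k$ contain the same input points, so the marked ones form a prefix. Erase the remaining ones, replacing that part of the chain by a long edge. Do this for $R$ independent fresh quadtrees and output the one with the fewest marks. Encoding and decompression are as in Section~\ref{s:scheme}.

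The graph $\Gamma$ has $O(nLR)$ edges, and marking takes time $O(nL)$ per tree. The total time is therefore $\tilde O(ndL)$.

\paragraph{Analysis.}
Consider a pair at distance $r$. Let $t\geq0$ be the least integer with $2^{-t}\leq4\sqrt d\,r$; then $t\leq L$. Either $t=0$ or $2^t\sqrt d\,r<1/2$. So by~\eqref{eq:cut}, each of the first $R$ trees puts the pair in one node of depth $t$ with probability at least $1/2$. Such a node has diameter at most $4dr$. Hence, except with probability $\binom n2 2^{-R}\leq1/(2n^2)$, every pair is joined in $\Gamma$ by a path whose edges are at most $4d$ times as long as the distance of the pair. The same then holds in $F$, since by Kruskal's algorithm the edges of $F$ and of $\Gamma$ up to any given length have the same connected components.

Assume this event, and let $v$ be a node of depth at most $s(r)$ that separates a pair at distance $r$. Then $v$ separates the endpoints of some edge on their path in $F$. That edge has length $r'\leq4dr$, so $s(r)\leq s(r'/(4d))$ and $v$ is marked. Thus Lemma~\ref{lmm:digits} applies to every pair, in each of the fresh trees.

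To bound the size, fix $F$ and an edge of length $r$. It marks at most two nodes at each depth $t\leq s(r/(4d))$, and at these depths $2^t\sqrt d\,r<8d^2/\epsilon$ by~\eqref{eq:s}. By~\eqref{eq:cut}, the expected number of nodes it marks is at most
\[ 2\sum_{t\leq s(r/(4d))}\min\{1,\,2^t\sqrt d\,r\}\leq2\big(3+\log(8d^2/\epsilon)\big). \]
Here the terms with $2^t\sqrt d\,r\leq1$ sum to at most $2$, and there are at most $1+\log(8d^2/\epsilon)$ others. By Markov's inequality, each fresh tree has $O(n\log(2d/\epsilon))$ marks with probability at least $1/2$. So the output tree does too, except with probability $2^{-R}\leq1/(2n^2)$.

Each mark costs $O(d)$ bits. There are fewer than $2n$ long edges, each costing $O(\log L)=O(\log\log(4\Phi)+\log(2d/\epsilon))$ bits. The leaf indices cost $O(n\log n)$ bits. Adding these gives the stated size. \qed

\end{document}
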